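# Random cubic graph embedded in a hypercube: Volume-law entanglement in the whole absolutely continuous phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slanina introduced a model of $L$ spins whose Hamiltonian is the adjacency matrix of a random cubic subgraph of the hypercube plus Gaussian diagonal disorder of strength $\eta$. Diagonalization for $L\le18$ indicated a transition from volume-law to area-law entanglement. We prove that both phases exist as $L\to\infty$ when the graph is sampled uniformly. The volume law holds for all but an arbitrarily small fraction of eigenstates wherever the Bethe lattice has absolutely continuous spectrum, with no smallness condition on $\eta$. The area law holds for $\eta\ge11$, and in the spectral tails for every $\eta$. The main tool is a flux inequality which prevents eigenvectors from concentrating on sets with few cycles. On ordinary random regular graphs of any degree $d\ge3$, we show that eigenvectors occupy a finite fraction of the vertices precisely in the absolutely continuous phase. This excludes a fractal dimension $D_1<1$ throughout that phase.

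## I. Introduction

Whether an isolated quantum system thermalizes can be read from its eigenstates. Thermal eigenstates are extensively entangled and obey the eigenstate thermalization hypothesis (ETH) [1]. Many-body localized eigenstates have neither property [2]. Much of the intuition about the transition comes from viewing Fock space as a locally tree-like graph with random on-site energies.

The infinite tree, or Bethe lattice, is described by an exact recursion [3]. Absolutely continuous (ac) spectrum was proved there at weak disorder by Klein [4], and under a nonperturbative criterion by Aizenman and Warzel [5]. The phase diagram is now known in detail at large degree and at low disorder [6].

The finite counterpart, the random regular graph (RRG), has been more controversial. Several works proposed that a broad part of its delocalized phase is non-ergodic, with eigenvectors living on $N^{D_1}$ of the $N$ vertices and $D_1<1$ [7]. Others argued, numerically and by field theory, that this is a finite-size effect [8].

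The rigorous results do not decide this question. Geisinger [9] excluded concentration in small balls. Anantharaman and Sabri [10] proved quantum ergodicity on expanders at weak disorder. Liu and Lopatto [11] located mobility edges at large degree, using the intensity summed over order $N$ levels, which gives no exponent for the support of one eigenvector. The strongest result we know is a recent preprint [12], which obtains GOE statistics and conditionally Gaussian eigenvector amplitudes on the RRG. It requires sufficiently weak, uniformly distributed disorder and energies inside the clean band.

An RRG has no tensor-product structure, so entanglement cannot be studied on it. Slanina [13] supplied this structure by embedding a random cubic graph in a hypercube. His numerical data show a change from volume law to area law, together with a breakdown of ETH, at $\eta_c=6.1\pm0.3$. The methods of Refs. [10,12] do not carry over to this model. The graph is not an expander, and its edges cannot be switched between arbitrary vertices. The model also lacks the rotational invariance used to prove a volume law in the SYK model [14].

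The purpose of this work is to establish both phases of Slanina's model. Our main result is that ac spectrum on the tree is by itself sufficient for the volume law. The same argument gives $D_1=1$ in the entire ac phase of the RRG. To our knowledge, both statements are new.

Several ingredients are borrowed. We use the edge variables of Ref. [10] and current conservation on trees [15]. A related splitting into quadratic forms on edges appears in Ref. [12]. Support bounds from local tree structure, without random potentials, go back to Ref. [16]. The new step is to show that disorder makes the flux inequality strict, by an amount that only cycles can compensate. The localized phase is treated by the established fractional-moment method [17].

## II. Construction of the Hamiltonian

### A. The ensemble

Let $L$ be even and $N=2^L$. The basis states are the vertices $x\in\{-1,1\}^L$ of the hypercube. We choose $\mathcal G$ uniformly among its 3-regular spanning subgraphs. This is the ensemble which the rewiring algorithm of Ref. [13] is meant to approximate. The Hamiltonian is

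$$H=K+V,\qquad V_x=\eta\,\xi_x, \tag{1}$$

where $K$ is the adjacency matrix of $\mathcal G$, the $\xi_x$ are independent standard normal variables, and $\eta>0$ is fixed. We call this the *spin model*.

We also consider (1) on a uniformly random $d$-regular graph with $N$ vertices and fixed $d\ge3$. In statements covering both models, $d=3$ is understood for the spin model.

Let $\psi_n$ be real orthonormal eigenvectors with eigenvalues $E_n$. For a bounded Borel set $I$ of energies, with Lebesgue measure $|I|$, write

$$\langle F\rangle_I=\frac1N\,\mathbb E\sum_{E_n\in I}F(\psi_n). \tag{2}$$

We need two geometric notions. A sequence of graphs is *locally tree-like* if, for each $R$, the ball of radius $R$ is a tree around all but $o(N)$ vertices. The *cycle rank* of a graph is the number of its edges outside a spanning forest. A graph is *$(k,m)$-sparse* if it has a set $U$ of at most $N/k$ vertices such that every connected subgraph avoiding $U$, with $s\le m$ vertices, has cycle rank at most $s/k$.

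**Lemma 1.** *In both models the graphs are almost surely locally tree-like. For each integer $k$ there is $\varepsilon>0$ such that almost surely all sufficiently large graphs of the sequence are $(k,m)$-sparse. Here $m=2^{\varepsilon L}$ in the spin model and $m=\varepsilon N$ for the RRG.*

The proof is in Appendix A.

### B. The Bethe lattice

Let $z=E+i\kappa$ with $0<\kappa\le1$. The Green function at the root of a tree in which each vertex has $d-1$ children obeys

$$\Gamma=\Big(V-z-\sum_{j=1}^{d-1}\Gamma_j\Big)^{-1}, \tag{3}$$

where the $\Gamma_j$ are independent copies of $\Gamma$. For almost every $E$, the limit $\Gamma(E+i0)$ almost surely exists and is finite and nonzero. By (3), the probability $q$ that it is real satisfies $q=q^{d-1}$, so $q$ is 0 or 1. The *ac phase* is the set

$$\mathcal E_{\rm ac}=\{E:\ \operatorname{Im}\Gamma(E+i0)>0\ \text{almost surely}\}. \tag{4}$$

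It carries the ac spectrum of the tree.

On any compact interval inside $(-2\sqrt{d-1},2\sqrt{d-1})$, the spectrum is purely ac for small enough $\eta$ [4]. For arbitrary $\eta$, the set $\mathcal E_{\rm ac}$ contains almost every $E$ with $-\mathbb E\ln|\Gamma(E+i0)|<\ln(d-1)$ [5]. Our proofs use only the definition (4).

Green functions at fixed $\kappa$ are *local*. If two operators of the form (1) agree on a ball of radius $R$, their resolvent entries at the center and its neighbors differ by $O(R^{-1}\kappa^{-2})$, uniformly in the potentials. To see this, multiply a column of one resolvent by the cutoff $(1-\mathrm{dist}/R)_+$, whose commutator with $K$ has norm at most $d/R$.

### C. Spectral averaging

Fix a vertex $x$, and let $H^{(x)}$ be $H$ with $x$ removed. For real $E$ outside the spectrum of $H^{(x)}$, there is a unique vector $u_x$ with $u_x(x)=1$ that solves $(H-E)u_x=0$ away from $x$. It does not depend on $V_x$.

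This vector is an eigenvector exactly when $V_x$ equals $E-\sum_{c\sim x}u_x(c)$. The derivative of that expression with respect to $E$ is $\|u_x\|^2=\psi_n(x)^{-2}$. Eigenvectors with $\psi_n(x)\neq0$ and eigenvalue in the spectrum of $H^{(x)}$ occur for only finitely many values of $V_x$. Changing variables from $V_x$ to $E$ gives the standard bound [18]

$$\mathbb E\sum_n\psi_n(x)^2\,F\Big(E_n,\frac{\psi_n}{\psi_n(x)}\Big)\le\rho\int dE\ \mathbb E\,F(E,u_x). \tag{5}$$

Here $\rho=1/(\eta\sqrt{2\pi})$ is the maximum of the disorder density. The function $F\ge0$ may also depend on any random variables other than $V_x$. In particular,

$$\mathbb E\sum_{E_n\in I}\psi_n(x)^2\le\rho|I|. \tag{6}$$

By locality and (6), $\langle1\rangle_I$ tends to the density of states of the tree integrated over $I$. This is positive for every interval and for every subset of $\mathcal E_{\rm ac}$ of positive measure. The results below therefore concern finite fractions of all eigenstates.

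## III. Signatures of delocalization and localization

### A. Support of the eigenvectors

Let $\mu_M(\psi)$ be the largest weight $\sum_{x\in S}\psi(x)^2$ on a set $S$ of at most $M$ vertices.

**Theorem 1.** *Let $I\subset\mathcal E_{\rm ac}$ be bounded and let $\delta>0$. There is $\varepsilon>0$ such that*

$$\limsup_{N\to\infty}\langle\mu_M\rangle_I\le\delta, \tag{7}$$

*with $M=2^{\varepsilon L}$ in the spin model and $M=\varepsilon N$ for the RRG. If instead $I$ is disjoint from $\mathcal E_{\rm ac}$, then in both models, for every constant $C$,*

$$\lim_{N\to\infty}\Big\langle\sum_{x:\,\psi(x)^2\le C/N}\psi(x)^2\Big\rangle_I=0. \tag{8}$$

For the RRG this is an exact dichotomy at every disorder strength. Outside $\mathcal E_{\rm ac}$ nearly all the weight lies on $o(N)$ vertices. Inside it, sets of $o(N)$ vertices carry vanishing weight.

The participation entropy $S_p=-\sum_x\psi(x)^2\ln\psi(x)^2$ is at least $(1-\mu_M)\ln M$. Hence (7) gives $\langle1-S_p/\ln N\rangle_I\to0$ on the RRG, which is the statement $D_1=1$.

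In the proof we fix a sequence of graphs with the properties in Lemma 1 and average over $V$ only. Fatou's lemma then gives the average over graphs, since the quantities in (7) and (8) lie in $[0,1]$.

### B. Flux inequality

Fix $z=E+i\kappa$ and lift the potential to the universal covering tree of $\mathcal G$. For a directed edge $(v,c)$, let $\Gamma_{vc}$ be the Green function at $c$ of the branch pointing away from $v$, and let $\gamma_{vc}=\operatorname{Im}\Gamma_{vc}>0$. For each neighbor $w$ of $v$,

$$\frac1{\Gamma_{wv}}=V_v-z-\sum_{c\ne w}\Gamma_{vc},\qquad \gamma_{wv}=|\Gamma_{wv}|^2\Big(\kappa+\sum_{c\ne w}\gamma_{vc}\Big). \tag{9}$$

Here and below $c$ runs over neighbors of $v$. For a real vector $\psi$ define the amplitude and the *flux*

$$a_{vc}=\psi(c)+\Gamma_{vc}\psi(v),\qquad Q_{vc}=|a_{vc}|^2/\gamma_{vc}. \tag{10}$$

Note that $a_{vc}/\gamma_{vc}=\phi_c+i\psi(v)$, where $\phi_c=[\psi(c)+\psi(v)\operatorname{Re}\Gamma_{vc}]/\gamma_{vc}$. Define the *excess* at $v$ by

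$$D_v=\min_{c\ne c'}\frac{\gamma_{vc}\gamma_{vc'}(\phi_c-\phi_{c'})^2}{1+\sum_{c''}\gamma_{vc''}}. \tag{11}$$

**Lemma 2.** *Let $\psi=\psi_n$ with $|E_n-E|\le\kappa$. For every set of vertices $S$ and every forest $\mathcal T\subset\mathcal G$ with vertex set $S$,*

$$\sum_{v\in S}D_v\le2\kappa+\sum_{v\in S}\ \sum_{c:\,\{v,c\}\notin\mathcal T}Q_{vc}. \tag{12}$$

*Proof.* The eigenvalue equation at $v$, together with (9), gives

$$a_{wv}=-\Gamma_{wv}\Big[(z-E_n)\psi(v)+\sum_{c\ne w}a_{vc}\Big].$$

Thus $Q_{wv}$ is the squared modulus of the bracket divided by $\kappa+\sum_{c\ne w}\gamma_{vc}$. We apply Lagrange's identity

$$\sum_j\frac{|a_j|^2}{\gamma_j}-\frac{|\sum_ja_j|^2}{\sum_j\gamma_j}=\sum_{j<l}\frac{\gamma_j\gamma_l}{\sum_i\gamma_i}\Big|\frac{a_j}{\gamma_j}-\frac{a_l}{\gamma_l}\Big|^2$$

to the pairs $(a_{vc},\gamma_{vc})$ with $c\ne w$ and the additional pair $((z-E_n)\psi(v),\kappa)$. Since $d\ge3$, the right side contains a term involving two neighbors, and that term is at least $D_v$. As $|z-E_n|^2\le2\kappa^2$, we obtain

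$$Q_{wv}+D_v\le\sum_{c\ne w}Q_{vc}+2\kappa\psi(v)^2. \tag{13}$$

Choose a root in each component of $\mathcal T$. At a nonroot vertex use (13) with $w$ its parent. At a root use the weaker bound $D_v\le\sum_cQ_{vc}+2\kappa\psi(v)^2$. In the sum over $v$, the fluxes on edges of $\mathcal T$ cancel. ∎

Give the edge $\{v,c\}$ the weight $Q_{vc}+Q_{cv}$. Let $Z$ be the total weight of all edges, and $Z_U$ that of the edges touching $U$.

**Lemma 3.** *Suppose $\mathcal G$ is $(k,m)$-sparse and $|S_0|\le d^{-k}m$. For $\psi$ as in Lemma 2,*

$$\sum_{v\in S_0\setminus U}D_v\le\frac{2Z}{k}+Z_U+2\kappa. \tag{14}$$

*Proof.* Let $S_j$ be the set of vertices within distance $j$ of $S_0$, for $0\le j<k$. Each has at most $m$ vertices. Their edge boundaries are disjoint, so one boundary has weight at most $Z/k$. For this $j$ put $S=S_j\setminus U$. The edges leaving $S$ have total weight at most $Z/k+Z_U$.

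Construct a spanning forest $\mathcal T$ of the graph induced on $S$ greedily, taking edges in order of decreasing weight. For $t>0$, let $\mathcal F_t$ consist of the edges inside $S$ of weight above $t$. By construction, the number of edges of $\mathcal F_t$ outside $\mathcal T$ is the cycle rank of $\mathcal F_t$.

A component containing a cycle has at least as many edges as vertices. Sparsity therefore bounds this rank by $1/k$ times the number of edges of $\mathcal F_t$. Integrating over $t$, the edges inside $S$ but outside $\mathcal T$ have weight at most $Z/k$. Now apply (12). ∎

### C. Averaged flux and excess

For a quantity $F$ which may depend on $z$, define

$$[F]_\kappa=\frac1{2\kappa}\int_IdE\ \langle F\rangle_{[E-\kappa,E+\kappa]}. \tag{15}$$

If $0\le F\le1$ does not depend on $z$, then $[F]_\kappa-\langle F\rangle_I\to0$ as $\kappa\to0$, uniformly in $N$. This follows from (6), because the indicator of $I$ smoothed over width $2\kappa$ converges to that indicator in $L^1$.

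The factor $1/\gamma$ in (10) can be large. Nevertheless, the averaged flux has a bound independent of $\kappa$.

**Lemma 4.** *At fixed $\kappa$ and as $N\to\infty$,*

$$[Z]_\kappa\le d|I|+o(1),\qquad[Z_U]_\kappa\le2d|I|/k+o(1). \tag{16}$$

*Proof.* Put $f=\delta_c+\Gamma_{vc}\delta_v$ and $Y_{vc}=\operatorname{Im}\langle f,(H-z)^{-1}f\rangle/\gamma_{vc}$. The spectral theorem gives

$$Y_{vc}=\sum_n\frac{\kappa\,Q_{vc}(\psi_n)}{|E_n-z|^2}\ge\frac1{2\kappa}\sum_{|E_n-E|\le\kappa}Q_{vc}(\psi_n). \tag{17}$$

On the covering tree, let $g$ be the column at $c$ of the branch resolvent, extended by zero. There $(H-z)g=f$, so the analogue of $Y_{vc}$ equals $\kappa\|g\|^2/\gamma_{vc}=1$.

We have $|\Gamma_{vc}|\le1/\kappa$, and (9) gives $1/\gamma_{vc}\le(|V_c|+|z|+d/\kappa)^2/\kappa$, which has finite mean. Hence $\mathbb E|Y_{vc}-1|$ is bounded on all edges. By locality it is arbitrarily small on edges with a large tree neighborhood. Therefore $\sum_{(v,c)}\mathbb E|Y_{vc}-1|=o(N)$, uniformly for $E\in I$.

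There are $dN$ directed edges, and at most $2dN/k$ of them touch $U$. Summing (17) proves the claim. ∎

The ac condition enters through the next lemma, which is proved in Appendix B.

**Lemma 5.** *Let $b_\theta(\psi)$ be the weight of $\psi$ on the vertices where $D_v\le\theta\psi(v)^2$. For bounded $I\subset\mathcal E_{\rm ac}$ and $\delta>0$, there is $\theta>0$, depending only on $I,\eta,d,\delta$, such that*

$$\limsup_{\kappa\to0}\ \limsup_{N\to\infty}\ [b_\theta]_\kappa\le\delta/2. \tag{18}$$

*Proof of Theorem 1.* Take $\theta$ from Lemma 5. Let $M=d^{-k}m$, and let $S_0$ be a set attaining $\mu_M(\psi)$. Lemma 3 gives

$$\mu_M\le b_\theta+\sum_{v\in U}\psi(v)^2+\frac1\theta\Big(\frac{2Z}k+Z_U+2\kappa\Big).$$

The right side no longer involves $S_0$, and $U$ depends only on the graph. Apply (15), use (6), (16) and (18), and let $N\to\infty$ and then $\kappa\to0$. The result is

$$\limsup_{N\to\infty}\langle\mu_M\rangle_I\le\frac\delta2+\frac{|I|}k\Big(\rho+\frac{4d}\theta\Big).$$

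Choose $k$ so that the last term is below $\delta/2$, and take $m$ from Lemma 1. Decreasing $\varepsilon$ absorbs the factor $d^{-k}$ and proves (7).

The converse (8) is a variant of a known argument, compare Ref. [11]. Let $\mathcal N$ be the number of levels in $[E-\kappa,E+\kappa]$. For every $x$,

$$\frac1{2\kappa}\sum_{|E_n-E|\le\kappa}\psi_n(x)^2\,\mathbf 1\big[\psi_n(x)^2\le C/N\big]\le\min\Big\{\frac{C\mathcal N}{2\kappa N},\ \operatorname{Im}(H-z)^{-1}_{xx}\Big\}.$$

Changing one potential changes $\mathcal N$ by at most two, so its variance is $O(N)$ by the Efron–Stein inequality. Its mean is at most $2\kappa\rho N$.

By locality, the vertex average of the right side is therefore asymptotically at most $\mathbb E\min\{C\rho,\operatorname{Im}G(z)\}$, where $G$ is the diagonal Green function of the $d$-regular tree. For almost every $E\notin\mathcal E_{\rm ac}$, this tends to zero with $\kappa$. Integration over $I$ proves (8). ∎

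### D. Strong disorder and spectral tails

The spatial extent of an eigenvector is measured by

$$\Delta(\psi)=\sum_{x,y}\psi(x)^2\psi(y)^2\,\mathrm{dist}(x,y),$$

with the distance taken in $\mathcal G$. We say that a bounded set $I$ is in the *localized regime* if $\eta\ge11$, or if $|E|\ge\eta+C_1$ throughout $I$. The absolute constant $C_1$ is fixed in the following proof.

**Lemma 6.** *In the localized regime, $\langle\Delta\rangle_I$ is bounded uniformly over all finite cubic graphs.*

*Proof.* We follow Ref. [17], with $s=3/5$. Since $\psi(y)^2\le|\psi(y)/\psi(x)|^s$, by (5) it suffices to bound $\sum_y\mathrm{dist}(x,y)f(y)$, where $f(y)=\mathbb E|u_x(y)|^s$.

For $y\ne x$,

$$u_x(y)=-\sum_{c\sim x}(H^{(x)}-E)^{-1}_{cc}\ u^{(x)}_c(y),$$

where $u_c^{(x)}$ is defined in the graph without $x$ and does not depend on $V_c$. The first factor has the form $1/(V_c-\sigma)$, with $\sigma$ real and independent of $V_c$. Its conditional $s$-th absolute moment is largest for $\sigma=0$. In terms of Euler's gamma function, that value is

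$$C_s=\eta^{-3/5}\,2^{-3/10}\,\Gamma(1/5)/\sqrt\pi<2.104\,\eta^{-3/5}.$$

By iteration, $f(y)$ is at most the sum of $C_s^{\,j}$ over self-avoiding paths from $x$ to $y$, where $j$ is the length of the path. At most $3\cdot2^{j-1}$ paths of length $j$ start at $x$. Since $11^{3/5}>4.21$, we have $2C_s<1$ for $\eta\ge11$, and the required sum converges.

For the tails, write $u_x(y)=a/(V_y-\sigma)$, with real $a,\sigma$ independent of $V_y$. For a Gaussian variable there is an absolute constant $C$ such that

$$\mathbb E\,|V-\sigma|^{-s}\le\frac{C}{(\eta+|\sigma|)^{s}},\qquad\mathbb E\,\frac{|V-E|^s}{|V-\sigma|^s}\ge\frac23\,\frac{(|E|-\eta)^s}{(\eta+|\sigma|)^s}.$$

The second bound comes from the event $|V|\le\eta$. For $C_1$ large enough, the equation $(V_y-E)u_x(y)=-\sum_{c\sim y}u_x(c)$ then gives $12f(y)\le\sum_{c\sim y}f(c)$ for $y\neq x$.

The function $f$ is finite and $f(x)=1$. The maximum principle yields $f(y)\le4^{-\mathrm{dist}(x,y)}$, and the sum again converges. ∎

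## IV. Entanglement entropy

Divide the spins into fixed halves $A$ and $B$, and write $x=(a,b)$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of the reduced density matrix of $A$, and let $S_e=-\sum_j\lambda_j\ln\lambda_j$.

**Theorem 2.** *Consider the spin model.*

*(a) Volume law. For bounded $I\subset\mathcal E_{\rm ac}$ and $\delta>0$, there is $c>0$ such that*

$$\limsup_{L\to\infty}\big\langle\mathbf 1[S_e<cL]\big\rangle_I\le\delta. \tag{19}$$

*(b) Area law. In the localized regime, $\sup_L\langle S_e\rangle_I<\infty$.*

At weak disorder both statements apply to the same Hamiltonian, the first at the band center and the second in the tails.

*Proof of (b).* The entropy $S_e$ is at most the Shannon entropy of the diagonal of the reduced density matrix, and hence at most $S_p$. For each $x$, the numbers $q_x(y)=\tfrac12\,6^{-\mathrm{dist}(x,y)}$ sum to at most one. Gibbs' inequality gives $S_p\le-\sum_y\psi(y)^2\ln q_x(y)$. Averaging over $x$ with weight $\psi(x)^2$, we obtain $S_e\le\ln2+\Delta\ln6$. Lemma 6 completes the proof. ∎

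Part (a) needs more than Theorem 1, because a product state can have a large support. Write $p=\psi^2$, and let $p_A(a)$ and $p_B(b)$ be its marginals. The following lemma, proved in Appendix C, shows that an eigenvector with well-spread marginals cannot be close to a state of low Schmidt rank.

**Lemma 7.** *Fix $\beta\in(0,1)$ and $E_0>0$, and put $\chi=\lfloor2^{\beta L/4}\rfloor$. With probability $1-o(1)$, uniformly in $\mathcal G$, every eigenvector with $|E_n|\le E_0$ and*

$$p\big\{(a,b):\ \max(p_A(a),p_B(b))>2^{-\beta L}\big\}\le\tfrac14 \tag{20}$$

*satisfies*

$$\sum_{j>\chi}\lambda_j\ge\tau_0:=\frac{\eta^2}{100(\eta+E_0+3)^2}. \tag{21}$$

*Proof of Theorem 2(a).* Call $\psi$ *spread* if $\mu_M(\psi)\le1/20$ for $M=2^{\varepsilon L}$. By Theorem 1 and Markov's inequality, we can choose $\varepsilon$ so that the eigenvectors which are not spread contribute at most $\delta$ to (19).

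For a spread vector, $p=p'+p''$, where $0\le p'\le2^{-\varepsilon L}$ and $p''\ge0$ has total weight at most $1/20$. Choose $\alpha\in(0,1/2)$ with binary entropy $h_2(\alpha)\le\varepsilon/2$. Then $\alpha\le\varepsilon/2$, and a Hamming ball of radius $\alpha L$ has at most $2^{\varepsilon L/2}$ vertices. Put $\beta=\alpha/2$.

For the moment let $A$ be a uniformly random half of the spins. Two configurations at Hamming distance $j$ agree on $A$ with probability at most $2^{-j}$. Splitting the sum at distance $\alpha L$, we find for every $x$

$$\mathbb E_A\,p'_A(a)\le\sum_yp'(y)\,2^{-d_H(x,y)}\le2^{-\varepsilon L/2}+2^{-\alpha L}\le2\cdot2^{-2\beta L}.$$

By Markov's inequality, the configurations with $p'_A(a)>2^{-\beta L}/2$ have expected $p$-weight at most $4\cdot2^{-\beta L}$. Any other $a$ with $p_A(a)>2^{-\beta L}$ satisfies $p_A(a)<2p''_A(a)$, so these have total weight at most $1/10$. The same bounds hold for $B$. Thus a spread vector satisfies (20) for all but a fraction $O(2^{-\beta L})$ of the bipartitions.

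The ensemble is invariant under permutations of the spins. For our fixed bipartition, the expected number of spread eigenvectors violating (20) is therefore $o(N)$.

Apply Lemma 7 to the remaining ones, with $E_0\ge\sup_I|E|$. Since $\lambda_j<1/\chi$ for $j>\chi$, (21) gives $S_e\ge\tau_0\ln\chi$. This proves (19) with $c=\tau_0\beta(\ln2)/5$. ∎

## V. Eigenstate thermalization hypothesis

The preferred indicator of the transition in Ref. [13] is the level-to-level variance of the local magnetization. It is governed by

$$r(\psi)=\frac1L\sum_{i=1}^L\langle\psi|\sigma_{iz}|\psi\rangle^2.$$

Indeed, the mean magnetization over a fixed energy interval, which is subtracted in the variance, vanishes as $L\to\infty$. By (6) and locality, the diagonal of the spectral projector is approximated in mean by one bounded function of the nearby potentials. Its vertex average against $\sigma_{iz}$ has vanishing mean and variance.

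**Theorem 3.** *In the localized regime of the spin model, $\langle1-r\rangle_I=O(1/L)$. For bounded $I\subset\mathcal E_{\rm ac}$ and $\delta>0$, there is $\alpha>0$ such that $\limsup_L\langle\mathbf 1[1-r<\alpha]\rangle_I\le\delta$.*

*Proof.* Two independent samples from $p=\psi^2$ differ in spin $i$ with probability $(1-\langle\psi|\sigma_{iz}|\psi\rangle^2)/2$. Hence

$$1-r=\frac2L\sum_{x,y}p(x)p(y)\,d_H(x,y). \tag{22}$$

The Hamming distance is at most the distance in $\mathcal G$, so Lemma 6 gives the first claim.

For a spread vector, with $\alpha$ as in Sec. IV, every Hamming ball of radius $\alpha L$ has weight at most $1/20+2^{-\varepsilon L/2}$. Then (22) gives $1-r\ge\alpha$ for large $L$. ∎

Thus $1-r$ is an order parameter which vanishes in the localized regime and stays positive throughout the ac phase. The ensemble is also invariant under spin flips. In the localized regime, the distribution of diagonal matrix elements therefore converges to two equal atoms at $\pm1$. This proves the bimodal violation of ETH observed in Ref. [13].

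## VI. Conclusions

We proved that the uniformly random cubic graph in a hypercube has both a volume-law phase and an area-law phase. The volume law holds wherever the Bethe lattice has ac spectrum, however close to the boundary of that phase. The entanglement transition therefore cannot occur while ac spectrum persists on the tree. For the ordinary RRG, we identified the ac phase exactly with the phase of extensive eigenvectors, at every degree and every disorder strength.

Several questions remain open. Our volume-law coefficient is positive but not explicit, and we have not proved the Page value or the limit $r\to0$ suggested by the numerical data. The area law is established only in the stated localized regime, so we do not confirm the value $\eta_c\approx6.1$ or exclude an intermediate phase outside $\mathcal E_{\rm ac}$. On the RRG we determine $D_1$, but not the dimensions $D_q$ with $q>1$, which are sensitive to rare peaks. Finally, extending the volume law to the rewiring algorithm of Ref. [13] would require Lemma 1 for its output, together with a random relabeling of the spins. The localized bounds apply to those graphs as they stand.

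## Appendix A: Counting the graphs

Both ensembles consist of $d$-regular spanning subgraphs of a $\Lambda$-regular host. The host is the hypercube, with $\Lambda=L$, or the complete graph, with $\Lambda=N-1$. In both cases the number of such subgraphs is at least

$$e^{-C_0N}\Lambda^{dN/2} \tag{A1}$$

for a constant $C_0$. For the complete graph this follows from the asymptotic enumeration of regular graphs [19].

For the hypercube we use the van der Waerden bound [20]: a $j$-regular bipartite graph on $N$ vertices has at least $(j/e)^{N/2}$ perfect matchings. Choose three disjoint perfect matchings in succession. Each cubic graph arises in at most $6^{N/2}$ ways, so there are at least $[L(L-1)(L-2)/(6e^3)]^{N/2}$ cubic graphs.

Put $m=2^{\varepsilon L}$ for the hypercube and $m=\varepsilon\Lambda$ for the complete graph, with $0<\varepsilon<1$. Any $s\le m$ vertices span at most $\varepsilon\Lambda s/2$ host edges. For the hypercube this follows from the edge-isoperimetric bound $\tfrac12s\log_2s$ [21].

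We count graphs which contain vertex-disjoint connected subgraphs, each with at most $m$ vertices, of total cycle rank at least $J$. Take a rooted spanning tree in each subgraph. The graph is then specified by three choices.

1. Choose the set of nonroot vertices of these trees, in at most $2^N$ ways. If there are $f$ of them, choose their parents in at most $\Lambda^f$ ways.
2. Choose $J$ further edges, each joining two vertices of the same tree. There are at most $(\varepsilon\Lambda N/2)^J/J!\le(\varepsilon\Lambda)^Je^{N/2}$ possibilities.
3. Choose the remaining $j=dN/2-f-J$ edges, in at most $(\Lambda N/2)^j/j!\le\Lambda^je^{N/2}$ ways.

Dividing by (A1), the probability of such a graph is at most $(2e^{1+C_0})^N\varepsilon^J$. Consequently, with probability at least $1-e^{-N}$, every such family has

$$\text{total cycle rank}\le\frac{(C_0+3)N}{\ln(1/\varepsilon)}. \tag{A2}$$

To prove sparsity, take a maximal vertex-disjoint family of connected subgraphs, each with $s\le m$ vertices and cycle rank above $s/k$. Let $U$ be the union of their vertex sets. By maximality, no such subgraph avoids $U$. By (A2), $|U|\le k(C_0+3)N/\ln(1/\varepsilon)$, which is at most $N/k$ for small $\varepsilon$.

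To prove the local tree property, take $m=2R+1$ fixed, so that $\varepsilon=O(1/\Lambda)$. By (A2), a maximal family of disjoint cycles of length at most $m$ has $o(N)$ members. Every cycle of length at most $m$ meets this family. Since the degree is bounded, only $o(N)$ balls of radius $R$ contain a cycle.

The failure probabilities are summable, so Lemma 1 follows from the Borel–Cantelli lemma. ∎

## Appendix B: The excess is rarely small

We prove Lemma 5. Let the ball of radius $R$ around $v$ be a tree. Denote the neighbors of $v$ by $c_1,\dots,c_d$ and their potentials by $t_1,\dots,t_d$. We compare how a real solution and the complex Green functions depend on $t$.

**Dependence on the neighboring potentials.** At a real energy $E'$, put $y_j=-u_v(c_j)$. The Schur complement formula gives

$$y=(\operatorname{diag}t-\Sigma)^{-1}\mathbf 1, \tag{B1}$$

where $\mathbf 1=(1,\dots,1)^{\mathsf T}$, and $\Sigma$ is real, symmetric and independent of $t$.

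Up to bounded terms, each entry of $\Sigma$ is a sum of at most $d^2$ resolvent entries of the graph without $v,c_1,\dots,c_d$. On any finite graph and at any real energy, these obey the a priori bound $\mathbb E|G_{xy}|^{1/2}\le C(\rho)$ [17,18]. The laws of $\Sigma$ are therefore tight, uniformly in the graph and in bounded $E'$.

On the covering tree, replace the potentials outside the ball by fresh independent ones. This changes $\Gamma_{vc_j}$ into

$$\tilde\Gamma_j=1/(t_j-\omega_j). \tag{B2}$$

Here $\omega$ is independent of $t$ and $V_v$, and each $\omega_j$ has the law of $z+\sum_{l=1}^{d-1}\Gamma_l(z)$. By locality, $|\tilde\Gamma_j-\Gamma_{vc_j}|=O(R^{-1}\kappa^{-2})$ for all values of the potentials.

For $E\in\mathcal E_{\rm ac}$, the sum $z+\sum_l\Gamma_l(z)$ converges almost surely, as $\kappa\to0$, to a point of the open upper half-plane $\mathbb C_+$. Hence, for any $\delta'>0$, there is a compact set $\mathcal K$ of pairs $(\omega,\Sigma)$ with $\omega\in\mathbb C_+^d$ such that

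$$\int_I\frac{dE}{2\kappa}\int_{E-\kappa}^{E+\kappa}dE'\ \mathbb P\{(\omega,\Sigma)\notin\mathcal K\}\le\delta' \tag{B3}$$

for all small $\kappa$.

**The excess does not vanish identically.** Let $D(\Gamma,y)$ denote (11) for $\psi(v)=1$ and $\psi(c_j)=-y_j$. It is continuous on $\mathbb C_+^d\times\mathbb R^d$. We claim that, for every fixed $(\omega,\Sigma)$, $D(\tilde\Gamma,y)>0$ for almost all $t$.

By (B2),

$$\phi_j=\frac{t_j-\operatorname{Re}\omega_j-y_j|t_j-\omega_j|^2}{\operatorname{Im}\omega_j}. \tag{B4}$$

These are rational functions of $t$, so it suffices to show that no two coincide identically. Suppose that $\phi_1\equiv\phi_2$.

Let $t_1\to\infty$ with the other variables fixed and generic. For $l\ge2$, $y_l$ tends to the solution $y_l^0$ of (B1) with the first row and column deleted. Thus $\phi_2$ stays bounded. On the other hand, $t_1y_1\to1+\sum_{l\ge2}\Sigma_{1l}y^0_l$, so

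$$\frac{\phi_1}{t_1}\to-\frac1{\operatorname{Im}\omega_1}\sum_{l\ge2}\Sigma_{1l}\,y^0_l.$$

The sum must vanish identically. Put $t_l=Ts_l$ for $l\ge2$ and let $T\to\infty$. Then $Ty^0_l\to1/s_l$, which forces $\Sigma_{1l}=0$ for all $l\ge2$.

It follows that $\phi_2$ does not depend on $t_1$, and that $y_1=1/(t_1-\Sigma_{11})$. Since $\Sigma_{11}$ is real and $\omega_1$ is not, (B4) shows that $\phi_1$ has a pole at $t_1=\Sigma_{11}$. This contradiction proves the claim.

**Uniformity.** Let $\mathcal B_\theta(\omega,\Sigma)$ be the set of $t$ for which $D(\Gamma,y)\le\theta$ for some $\Gamma\in\mathbb C_+^d$ with $\max_j|\Gamma_j-\tilde\Gamma_j|\le\theta$. Then

$$\lim_{\theta\to0}\ \sup_{\mathcal K}\ \mathbb P_t(\mathcal B_\theta)=0. \tag{B5}$$

Indeed, take $\theta_i\to0$ and a convergent sequence of parameters in $\mathcal K$. By the claim and continuity, almost every $t$ belongs to only finitely many of the corresponding sets. Dominated convergence and compactness give (B5).

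Choose $\theta$ so that the supremum in (B5) is at most $\delta'$. This choice does not depend on $\kappa$. For each $\kappa$, choose $R$ so that $|\Gamma_{vc_j}-\tilde\Gamma_j|\le\theta$.

If $D_v\le\theta\psi_n(v)^2$ and $\psi_n(v)\ne0$, then $t\in\mathcal B_\theta$ at $E'=E_n$. The condition $t\in\mathcal B_\theta$ does not involve $V_v$, so (5) applies to it. By (6), vertices without a tree neighborhood contribute $o(1)$. Together with (B3), this gives

$$[b_\theta]_\kappa\le\rho(1+|I|)\,\delta'+o(1).$$

Taking $\delta'$ small proves (18). ∎

## Appendix C: Exclusion of low Schmidt rank

We prove Lemma 7. An eigenvector determines the potential on its support, and a matrix of low rank has too few parameters to match that many independent numbers. We make this precise by a net and a large-deviation bound, a strategy familiar from work on the invertibility of random matrices [22].

**A uniform estimate for trial states.** For $1\le\ell\le L$ put $h_\ell=2^{1-\ell-\beta L/2}$. A *test* at level $\ell$ consists of:

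- sets $X$ and $Y$ of configurations of $A$ and $B$, each of size at most $2^\ell$;
- an energy $E'\in2^{-L}\mathbb Z\cap[-E_0,E_0]$;
- numbers $f_j(a),g_j(b)\in2^{-3L}\mathbb Z\cap[-1,1]$ for $j\le\chi$, given for all $a$ and $b$ within Hamming distance one of $X$ and $Y$.

There are at most $\exp(CL^2\chi2^\ell)$ tests at level $\ell$. Each determines $\Phi'(a,b)=\sum_jf_j(a)g_j(b)$ and $K\Phi'$ on $X\times Y$. Put

$$W=\{x\in X\times Y:\ \Phi'(x)^2\le4h_\ell\},$$

and keep only the tests with $\sum_W\Phi'^2\le2$.

For $x\in W$, let $J_x$ be the indicator of the event

$$|V_x|\le\eta\quad\text{and}\quad|(H-E')\Phi'(x)|\ge\tfrac\eta4|\Phi'(x)|.$$

For a fixed test the $J_x$ are independent. The second condition excludes at most an interval of length $\eta/2$ for $V_x$, so $\mathbb EJ_x\ge0.68-0.20>2/5$. Since $\sum_W\Phi'^4\le8h_\ell$, Hoeffding's inequality shows that

$$\sum_{x\in W}J_x\Phi'(x)^2\ge\frac25\sum_{x\in W}\Phi'(x)^2-L^{-3} \tag{C1}$$

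fails with probability at most $\exp(-L^{-6}2^{\ell+\beta L/2}/8)$. Because $\chi\le2^{\beta L/4}$, a union bound shows that (C1) holds for all tests at all levels with probability $1-o(1)$. We assume this event from now on.

**Approximation of an eigenvector.** Let $\psi$ satisfy (20), and put $\tau=\sum_{j>\chi}\lambda_j$. We may assume $\tau\le1/100$, since otherwise (21) holds.

Truncating the Schmidt decomposition gives a matrix $\Phi$ of rank at most $\chi$ with $\|\psi-\Phi\|^2=\tau$. Its factors have entries in $[-1,1]$. Rounding them to the grid gives $\Phi'$ with $\|\psi-\Phi'\|\le\sqrt\tau+2^{-L}$. Round $E_n$ toward zero to obtain $E'$.

We first bound the weight of the set $\mathcal M=\{p>\chi^2p_Ap_B\}$. On this set $|\psi|\le\chi^{-1}p/\sqrt{p_Ap_B}$. The matrix $p/\sqrt{p_Ap_B}$ has operator norm at most one, by the Schur test with vectors $\sqrt{p_A}$ and $\sqrt{p_B}$. Hence $\psi\mathbf 1_{\mathcal M}$ has operator norm at most $1/\chi$. The trace norm of $\Phi$ is at most $\sqrt\chi$, so

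$$p(\mathcal M)=\langle\psi\mathbf 1_{\mathcal M},\Phi\rangle+\langle\psi\mathbf 1_{\mathcal M},\psi-\Phi\rangle\le\chi^{-1/2}+\sqrt{p(\mathcal M)\,\tau}.$$

It follows that $p(\mathcal M)\le\tau+2\chi^{-1/2}$.

Call a configuration *good* if it lies outside $\mathcal M$ and both its marginals belong to $(2^{-L},2^{-\beta L}]$. Marginals not exceeding $2^{-L}$ account for weight at most $2\cdot2^{-L/2}$. By (20), the good configurations have weight at least $3/4-\tau-o(1)$.

For $1\le j,l\le L$, let $X_j=\{a:2^{-j}<p_A(a)\le2^{1-j}\}$, and define $Y_l$ likewise. Together with $\Phi'$ and $E'$, each block $X_j\times Y_l$ defines a test at level $\ell=\max(j,l)$. A good configuration in this block satisfies

$$p\le\chi^2\,2^{-\beta L}\min(p_A,p_B)\le h_\ell.$$

Let $\mathcal W$ be the disjoint union of the sets $W$ of these tests. At a good configuration outside $\mathcal W$ we have $|\Phi'|>2|\psi|$, and hence $|\psi|\le|\psi-\Phi'|$. Such configurations have weight at most $\tau+o(1)$. Therefore, for large $L$,

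$$\sum_{\mathcal W}\Phi'^2\ge\Big(\sqrt{3/4-2\tau}-\sqrt\tau\Big)^2-o(1)\ge\frac12.$$

Summing (C1) over the $L^2$ blocks gives

$$\sum_{x:\,|V_x|\le\eta}|(H-E')\Phi'(x)|^2\ge\frac{\eta^2}{80}-o(1).$$

On the other hand, $(H-E')\Phi'=(H-E')(\Phi'-\psi)+(E_n-E')\psi$. The same sum is therefore at most $(\eta+E_0+3)^2\tau+o(1)$. Comparing the two bounds proves (21) for large $L$. ∎
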